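# A short proof of bispectrality for the deformed root system BC(l,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** McWhinnie, Rooke and Vrabec constructed the Baker–Akhiezer function of $BC(l,1)$ by iterating the Sergeev–Veselov difference operator $D$. They proved that $D$ is bispectrally dual to the deformed Calogero–Moser–Sutherland operator. We give a short, self-contained proof of their theorems for the same range of parameters. It rests on two observations. The coefficients of $D$ are the residues of one rational function of one variable. After a conjugation, $D$ minus its eigenvalue is, to leading order, a directional derivative. The second observation makes the general theory of Baker–Akhiezer functions unnecessary.

## 1. Statements and previous work

### The operators

Fix $l\ge1$ and complex parameters $k\ne0,m,n,p,r$ with $m=kp$ and $2n+1=k(2r+1)$. Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\mathbb C^{l+1}$, and write $\alpha^2=\langle\alpha,\alpha\rangle$. For the index set $I=\{\pm1,\dots,\pm(l+1)\}$ put
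$$\epsilon_i=e_i\ \ (1\le i\le l),\qquad \epsilon_{l+1}=\sqrt k\,e_{l+1},\qquad \epsilon_{-i}=-\epsilon_i,\qquad d_i=\epsilon_i^2\in\{1,k\}.$$
The roots of $BC(l,1)$ and their multiplicities are as follows.

| Root $\alpha$ | Multiplicity $m_\alpha$ |
|---|---|
| $\epsilon_i$ | $m_i=m/d_i$ |
| $2\epsilon_i$ | $n_i$, where $2n_i+1=(2n+1)/d_i$ |
| $\epsilon_i-\epsilon_j$ with $j\ne\pm i$ | $k/(d_id_j)$ |

Thus $(m_i,n_i)$ is $(m,n)$ for $|i|\le l$ and $(p,r)$ for $|i|=l+1$. We call the roots other than $2\epsilon_i$ *reduced*, and put $m_{2\alpha}=0$ if $2\alpha$ is not a root. The set $R_+$ of positive roots consists of $\epsilon_i,2\epsilon_i$ for $i>0$ and $\epsilon_i\pm\epsilon_j$ for $0<i<j$.

For $x,z\in\mathbb C^{l+1}$ put
$$y_i=\langle\epsilon_i,x\rangle,\qquad u_i=\langle\epsilon_i,z\rangle,\qquad s_i=u_i/d_i,\qquad t_i=u_i+d_i.$$
In this notation the operators of Sergeev and Veselov [SV1, SV2] are
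$$H=-\Delta_x+U,\qquad U=\sum_{\alpha\in R_+}\frac{g_\alpha}{\sinh^2\langle\alpha,x\rangle},\qquad g_\alpha=m_\alpha(m_\alpha+2m_{2\alpha}+1)\alpha^2,$$
and $Df(z)=\sum_{i\in I}a_i(z)\big(f(z+2\epsilon_i)-f(z)\big)$, where
$$a_i=\frac{b_i(s_i)}{d_i}\prod_{j\in I\setminus\{\pm i\}}\Big(1-\frac{2k/d_j}{t_i-t_j}\Big),\qquad b_i(s)=\frac{(s+1-m_i)(s-m_i-2n_i)}{s(s+1)}.\tag{1}$$
We also put
$$\mu(x)=\sum_{i\in I}\frac{e^{2y_i}-1}{d_i},\qquad v=\nabla\mu=\sum_{i\in I}\frac{2e^{2y_i}}{d_i}\,\epsilon_i,\qquad\text{so that}\quad\langle\epsilon_i,v\rangle=4\sinh2y_i.\tag{2}$$

### Integer multiplicities

The *integer case* is the case $m,n,p,r\in\mathbb Z_{\ge0}$, with $k\in\mathbb Z_{>0}$ if $l>1$. Then $k>0$ for every $l$. For a reduced root $\alpha$ let
$$A_\alpha=\{1,2,\dots,m_\alpha\}\cup\{m_\alpha+2,m_\alpha+4,\dots,m_\alpha+2m_{2\alpha}\}.$$
The ring $\mathcal R$ of *quasi-invariants* consists of the entire functions $f(z)$ with
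$$f(z+s\alpha)=f(z-s\alpha)\qquad\text{for all reduced }\alpha,\ s\in A_\alpha,\ z\in\alpha^\perp.\tag{3}$$
Put
$$\Pi(z)=\prod_{\alpha\in R_+}\langle\alpha,z\rangle^{m_\alpha},\qquad M=\deg\Pi,\qquad c(x)=\frac{M!\,\Pi(v)}{4^{ln+r}},$$
$$Q(z)=\prod_{\alpha\in R_+\text{ reduced}}\ \prod_{s\in A_\alpha}\big(\langle\alpha,z\rangle^2-s^2\langle\alpha,\alpha\rangle^2\big).$$
The *top term* of a polynomial is its homogeneous part of highest degree.

**Theorem 1.** *In the integer case the following hold.*

*(a) $D\mathcal R\subset\mathcal R$.*

*(b) For each $x$ with $c(x)\neq0$, the function*
$$\psi(z,x)=c(x)^{-1}(D-\mu(x))^M\big[Q(z)e^{\langle z,x\rangle}\big]$$
*is the Baker–Akhiezer function: it is the unique element of $\mathcal R$ of the form $Pe^{\langle z,x\rangle}$ with $P$ a polynomial in $z$ with top term $\Pi$. Moreover $D\psi=\mu\psi$.*

*(c) $H\psi=-z^2\psi$.*

### Complex multiplicities

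Let $\Lambda$ be the monoid freely generated by $2(\epsilon_i-\epsilon_{i+1})$, $1\le i\le l$, and $2\epsilon_{l+1}$. It contains $2R_+$. Let $\Omega=\{x:\operatorname{Re}\langle\alpha,x\rangle<0\text{ for all }\alpha\in R_+\}$, and put
$$C(z)=\prod_{i=1}^{l+1}\frac{\Gamma(-s_i)\,\Gamma\big(-\frac{s_i+m_i}2\big)}{\Gamma(-s_i-m_i)\,\Gamma\big(-\frac{s_i+m_i}2-n_i\big)}\prod_{\substack{1\le i<j\le l\\ \pm}}\frac{\Gamma\big(-\frac{u_i\pm u_j}2\big)}{\Gamma\big(-\frac{u_i\pm u_j}2-k\big)}\prod_{\substack{1\le i\le l\\ \pm}}(u_i\pm u_{l+1}+1+k).$$

**Theorem 2.** *Let $\operatorname{Re}k>0$ and $p,r\in\mathbb C$. There is a unique series*
$$\Phi=\sum_{\nu\in\Lambda}\gamma_\nu(z)e^{\langle z+\nu,x\rangle},\qquad\gamma_0=1,$$
*with $H\Phi=-z^2\Phi$. It converges for $x\in\Omega$ and $z$ off the hyperplanes $\langle\nu,\nu+2z\rangle=0$, $\nu\in\Lambda\setminus\{0\}$. On this domain it is holomorphic in $z$, $x$ and the parameters.*

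*The function $\Psi=C\Phi$ satisfies*
$$H\Psi=-z^2\Psi,\qquad D\Psi=\mu\Psi$$
*wherever the terms are defined. In the integer case $\Psi$ is a constant multiple of $\psi$.*

### Previous work and what is new

These results are due to McWhinnie, Rooke and Vrabec [MRV, Theorems 3.2, 4.2 and 5.5], and we know of no other proof. Root systems and $A(l,1)$ were treated earlier by Chalykh [C]. The integer case with $m=p=0$ is due to Feigin [F]. The proof in [MRV] relies on the general theory of Baker–Akhiezer functions, begun in [VSC] and extended to non-reduced configurations by Feigin and Vrabec [FV].

What is new here is the proof. We keep Chalykh's plan of iterating $D-\mu$ and then continuing from integer multiplicities, but replace its technical parts.

| Step | Proof in [MRV] | Proof here |
|---|---|---|
| $D\mathcal R\subset\mathcal R$ | A separate computation for each type of pole, and explicit rational identities between coefficients | One generating function, which cancels all poles in the same way and reduces the identities to a telescoping product |
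| Formula for $\psi$ | Tracking top terms through $M$ iterations, as in [FV, Theorem 5.3] | $\partial_v^M\Pi=M!\,\Pi(v)$ |
| Uniqueness and $D\psi=\mu\psi$ | Nested divided differences [FV, 2.2–2.7] | A transversal derivative cannot remove a pole |
| $H\psi=-z^2\psi$ | A second pass through those divided differences [FV, 2.8–2.10] | The next term in the expansion of $D-\mu$ |
| Complex parameters | Analysis of the poles of $\psi$ in $x$, Sylvester's criterion and Osgood's theorem | A direct expansion of $\psi$ and a geometric majorant |

Writing Macdonald-type coefficients as residues is a familiar device for kernel identities; see for example [KNS]. Our leading-order argument is in the spirit of the proof of Berest's formula for differential operators in [CFV]. The convergence argument is a simple form of the classical one for Harish-Chandra series [He, Ch. IV, §5]. No result from any of these references is used below.

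Sections 2–4 prove parts (a) and (b) of Theorem 1. Section 5 proves part (c), and Section 6 proves Theorem 2. In Sections 2–5 we are in the integer case.

## 2. The coefficients of $D$ are residues

Since $d_j+k/d_j=1+k$, pairing $j$ with $-j$ gives
$$Y(t):=\prod_{j\in I}\Big(1-\frac{2k/d_j}{t-t_j}\Big)=\prod_{j=1}^{l+1}\Big(1+\frac{4k(t-1-k)/d_j}{u_j^2-(t-d_j)^2}\Big).\tag{4}$$
Put $m'=m+2n+1$ and
$$W(t)=\frac{(t-m)(t-m')}{2k\,t\,(t-1-k)}\,\big(1-Y(t)\big).$$
Let $J=I\cup\{0\}$, with $\epsilon_0=0$ and $t_0=y_0=0$. Put $\kappa=\sum_{i\in I}1/d_i$ and $a_0=\kappa-\sum_{i\in I}a_i$, so that
$$(D+\kappa)f(z)=\sum_{i\in J}a_i(z)f(z+2\epsilon_i).\tag{5}$$

**Lemma 3.** *The poles of $W$ are among the points $t_i$, $i\in J$. When these points are distinct, $a_i=\operatorname{Res}_{t=t_i}W$ for all $i\in J$.*

*Proof.* By (4), $Y(1+k)=1$ for generic $z$, so the factor $t-1-k$ cancels. Let $i\in I$. At $t=t_i$ the factor $j=-i$ of $Y$ equals $(t_i-1-k)/u_i$. Also $(t_i-m)(t_i-m')/(t_iu_i)=b_i(s_i)$. Hence the residue at $t_i$ is (1). Finally $W\sim\kappa/t$ at infinity, so the residues sum to $\kappa$, and the residue at $0$ is $a_0$. ∎

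In particular
$$a_0=\frac{mm'}{2k(1+k)}\big(Y(0)-1\big).\tag{6}$$

## 3. Proof of Theorem 1(a)

Let $f\in\mathcal R$. The set $A_{\epsilon_i}\cup\{-1,0\}$ is the union of two progressions of step $2$, which end at $m_i-1$ and $m_i+2n_i$. Therefore:

> $(*)$ If $s\in A_{\epsilon_i}\cup\{-1,0\}$ and $s+2\notin A_{\epsilon_i}$, then the numerator of $b_i$ vanishes at $s$.

**Step 1: $Df$ is entire.** The coefficients in (5) have at most simple poles, on the hyperplanes $t_i=t_j$ with $i\ne j$ in $J$. It suffices to work near a generic point of one such hyperplane.

No three of the $t_h$ coincide at this point. Indeed, three of the points $\epsilon_h$ are collinear only if they are of the form $\epsilon_h,0,\epsilon_{-h}$, and $t_h+t_{-h}=2d_h\ne0$. So the possibly singular terms of (5) come in disjoint pairs $\{i,j\}$ with $t_i=t_j$ and, say, $i\neq0$. Such a pair contributes
$$(a_i+a_j)\,f(z+2\epsilon_j)+a_i\big(f(z+2\epsilon_i)-f(z+2\epsilon_j)\big).$$
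The sum $a_i+a_j$ is holomorphic, because it is a contour integral of $W$ around both poles.

For the second term, the points $z+2\epsilon_i$ and $z+2\epsilon_j$ are $z'\pm(\epsilon_i-\epsilon_j)$, where $z'=z+\epsilon_i+\epsilon_j$ and $\langle\epsilon_i-\epsilon_j,z'\rangle=t_i-t_j$. By (3), the difference of values of $f$ vanishes on the hyperplane, with two exceptions: $j=0$ with $1\notin A_{\epsilon_i}$, and $j=-i$ with $2\notin A_{\epsilon_i}$. In these cases the hyperplane is $s_i=-1$ or $s_i=0$ respectively, and $a_i$ has no pole there by $(*)$.

**Step 2: condition (3) for $\alpha=\epsilon_i$, and for $\alpha=\epsilon_i-\epsilon_j$ with $d_i=d_j$.** The reflection $\sigma$ in $\alpha^\perp$ permutes the $\epsilon_h$, so it commutes with $D$. Call $s=\langle\alpha,z\rangle/\alpha^2$ the *level* of $z$. The function $F=f-f\circ\sigma$ is odd in $s$ and vanishes on the levels in $A_\alpha\cup\{0\}$. We must show that $DF$ vanishes on the levels in $A_\alpha$.

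In fact each term $a_h(z)\big(F(z+2\epsilon_h)-F(z)\big)$ vanishes at a generic point of such a level. If the new level is in $A_\alpha\cup\{0\}$, then $a_h$ is regular and both values of $F$ are zero. There are two other possibilities.

- The shift leaves $A_\alpha\cup\{0\}$ upwards. Then $a_h=0$. For $\alpha=\epsilon_i$ this is $(*)$. For $\alpha=\epsilon_i-\epsilon_j$ we have $s=k$ and $h\in\{i,-j\}$, and $a_h$ contains the factor $1-k/s$.
- The shift leaves it downwards. Then $\alpha=\epsilon_i$, $h=-i$ and $s=1$, where $a_h$ has at most a simple pole. But $F(s-2)-F(s)=-F(2-s)-F(s)$ is even in $s-1$ and zero at $s=1$, so it has a double zero.

**Step 3: condition (3) for $\alpha=\epsilon_i-\epsilon_j$ with $d_i\ne d_j$.** Now $A_\alpha=\{1\}$ and $k/d_i=d_j$. Take a generic $z\in\alpha^\perp$ and put $u=u_i(z)=u_j(z)$. At the point $z+\alpha$ we have $t_i=u+2d_i$ and $t_j=u$. So the factors $i$ and $j$ of $Y$ telescope:
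$$\frac{t-u-2d_i-2d_j}{t-u-2d_i}\cdot\frac{t-u-2d_i}{t-u}=\frac{t-u-2-2k}{t-u}.$$
Since $\alpha=\epsilon_{-j}-\epsilon_{-i}$, the factors $-j$ and $-i$ give the same expression with $-u$ in place of $u$. Replacing $\alpha$ by $-\alpha$ interchanges $i$ and $j$, which changes neither expression. Hence $W$ is the same function of $t$ at $z+\alpha$ and at $z-\alpha$. By (5) and Lemma 3,
$$\begin{aligned}(D+\kappa)f(z\pm\alpha)={}&f(z+\epsilon_i+\epsilon_j)\operatorname{Res}_uW+f(z-\epsilon_i-\epsilon_j)\operatorname{Res}_{-u}W\\&+\sum_{h\in J\setminus\{\pm i,\pm j\}}f(z+2\epsilon_h\pm\alpha)\operatorname{Res}_{t_h}W.\end{aligned}$$
In the sum, $z+2\epsilon_h\in\alpha^\perp$. So by (3) the right side does not depend on the sign. ∎

## 4. Proof of Theorem 1(b)

Fix $x$ with $c(x)\ne0$, that is, $\Pi(v)\ne0$. Write $O(j)$ for a rational function of $z$ of degree at most $j$, and $\partial_v$ for the derivative in $z$ along $v$. Define an operator $\mathcal D$ on rational functions by
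$$(D-\mu)\big[E\,\Pi\,e^{\langle z,x\rangle}\big]=(\mathcal DE)\,\Pi\,e^{\langle z,x\rangle}.$$
With $\tilde a_i=a_i\,\Pi(z+2\epsilon_i)/\Pi(z)$, we have
$$\mathcal DE=\sum_{i\in I}\tilde a_ie^{2y_i}\big(E(z+2\epsilon_i)-E(z)\big)+BE,\qquad B=a_0+\sum_{i\in I}\Big(\tilde a_i-\frac1{d_i}\Big)e^{2y_i}.\tag{7}$$

**Lemma 4.** *If $E=O(j)$, then $\mathcal DE=\partial_vE+O(j-2)$.*

*Proof.* By (1), $d_ia_i$ has one factor for each of the roots $\alpha=\epsilon_i$ and $\alpha=\epsilon_i-\epsilon_j$. Put $w=\langle\alpha,z\rangle$ and $N=m_\alpha+m_{2\alpha}$. This factor has the form $1-2Nd_i/w+\beta/w^2+O(-3)$ for a constant $\beta$. The matching factor of $\Pi(z+2\epsilon_i)/\Pi(z)$ is $(1+2d_i/w)^N$. Their product is
$$1+\frac{\beta-2N(N+1)d_i^2}{w^2}+O(-3).\tag{8}$$
So $\tilde a_i=1/d_i+O(-2)$. Also $a_0=O(-2)$ by (4) and (6). Now apply Taylor's formula in (7) and use (2). ∎

Since $\Pi(v)\neq0$, the vector $v$ is transversal to each hyperplane in $\{\Pi=0\}$. So $\partial_v$ raises the order of any pole along such a hyperplane. This gives:

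> $(**)$ A rational function with poles only on $\{\Pi=0\}$ that is killed by a power of $\partial_v$ is a polynomial.

Let $\mathcal P$ be the space of polynomials $P$ with $Pe^{\langle z,x\rangle}\in\mathcal R$. An entire rational function is a polynomial. So part (a) shows that $P\mapsto\Pi\,\mathcal D(P/\Pi)$ maps $\mathcal P$ to itself. By Lemma 4 this map lowers the degree.

**Lemma 5.** *The top term of any nonzero $P\in\mathcal P$ is divisible by $\Pi$. In particular, an element of $\mathcal P$ of degree less than $M$ is zero.*

*Proof.* For $q>\deg P$ we have $\mathcal D^q(P/\Pi)=0$, as the map above lowers the degree. Taking leading terms with Lemma 4 gives $\partial_v^q(P_{\rm top}/\Pi)=0$. Now apply $(**)$. ∎

The polynomial $Q$ lies in $\mathcal P$, because it vanishes at all points $z\pm s\alpha$ in (3). Its top term is $4^{-(ln+r)}\Pi^2$. By Lemma 4,
$$\mathcal D^M(Q/\Pi)=4^{-(ln+r)}\partial_v^M\Pi+O(-1)=c(x)+O(-1).$$
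Hence $\psi=Pe^{\langle z,x\rangle}$, where $P\in\mathcal P$ has top term $\Pi$.

The difference of two such polynomials lies in $\mathcal P$ and has degree less than $M$. The same holds for $e^{-\langle z,x\rangle}(D-\mu)\psi$. Both vanish by Lemma 5, which gives uniqueness and $D\psi=\mu\psi$. ∎

## 5. Proof of Theorem 1(c)

We read off the second term of $P$ from the equation $D\psi=\mu\psi$. First we evaluate (8).

- For $\alpha=\epsilon_i$ we have $\beta=d_ig_\alpha$ and $N(N+1)d_i=g_\alpha+\frac14g_{2\alpha}$.
- For $\alpha=\epsilon_i-\epsilon_j$ we have $\beta=2Nd_i(d_i-d_j)$. This equals $N(N+1)d_i(d_i-d_j)$, since $N=1$ or $d_i=d_j$.

Together with (4) and (6), this gives
$$\tilde a_i=\frac1{d_i}-\frac{g_{\epsilon_i}+\frac12g_{2\epsilon_i}}{u_i^2}-\sum_{j\in I\setminus\{\pm i\}}\frac{g_{\epsilon_i-\epsilon_j}}{(u_i-u_j)^2}+O(-3),\qquad a_0=-\sum_{i=1}^{l+1}\frac{2g_{\epsilon_i}}{u_i^2}+O(-3).$$

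Write any $\alpha\in R_+$ as $\epsilon_i-\epsilon_j$ with $i,j\in J$, now allowing $j=0$ and $j=-i$. In every case, (7) shows that $-g_\alpha/\langle\alpha,z\rangle^2$ enters $B$ with the coefficient
$$2(\cosh2y_i+\cosh2y_j)=2(\sinh2y_i-\sinh2y_j)\coth(y_i-y_j)=\tfrac12\langle\alpha,v\rangle\coth\langle\alpha,x\rangle.$$
Therefore, for generic $x$,
$$B=\partial_vK+O(-3),\qquad\text{where}\quad K=\frac12\sum_{\alpha\in R_+}\frac{g_\alpha\coth\langle\alpha,x\rangle}{\langle\alpha,z\rangle}.$$

Write $P/\Pi=1+E_1+O(-2)$, with $E_1$ homogeneous of degree $-1$. The part of degree $-2$ of the equation $\mathcal D(P/\Pi)=0$ is $\partial_v(K+E_1)=0$. By $(**)$, $K+E_1$ is a polynomial of negative degree. So $E_1=-K$.

Since $2\langle z,\nabla_x\rangle K=-U$, the polynomial
$$e^{-\langle z,x\rangle}(H+z^2)\psi=UP-2\langle z,\nabla_x\rangle P-\Delta_xP$$
has degree less than $M$. It lies in $\mathcal P$, because the conditions (3) for $\psi$ can be differentiated in $x$. By Lemma 5 it is zero. ∎

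## 6. Proof of Theorem 2

Write $\eta<\nu$ if $\nu-\eta\in\Lambda\setminus\{0\}$.

**Existence and convergence.** On $\Omega$ we have an absolutely convergent expansion $U=\sum_{\eta>0}U_\eta e^{\langle\eta,x\rangle}$. The equation $H\Phi=-z^2\Phi$ is equivalent to
$$\langle\nu,\nu+2z\rangle\,\gamma_\nu=\sum_{\eta>0}U_\eta\gamma_{\nu-\eta},\tag{9}$$
with $\gamma_\nu=0$ for $\nu\notin\Lambda$. This determines all $\gamma_\nu$ from $\gamma_0=1$.

Let $z$, $x$ and the parameters range over a compact subset of the stated domain. There $S=\sum_{\eta>0}|U_\eta e^{\langle\eta,x\rangle/2}|$ is bounded. Since $\operatorname{Re}k>0$, the form $\operatorname{Re}\nu^2$ is positive definite. So $|\langle\nu,\nu+2z\rangle|\ge S$ for all $\nu$ outside a fixed finite set. For these $\nu$, (9) shows that $\theta_\nu=|\gamma_\nu e^{\langle\nu,x\rangle/2}|$ is at most $\max_{\eta<\nu}\theta_\eta$.

Hence the $\theta_\nu$ are uniformly bounded, and $\Phi$ is dominated by a multiple of $\sum_{\nu\in\Lambda}|e^{\langle\nu,x\rangle/2}|$. This is a product of convergent geometric series. So $\Phi$ converges locally uniformly and is holomorphic, and $H\Psi=-z^2\Psi$.

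**The integer case.** By construction, $c(x)P$ is a polynomial in $z$ and a Laurent polynomial in the $e^{2y_i}$. By (2), each factor $\langle\alpha,v\rangle$ of $c(x)$ is a nonzero multiple of $e^{-2y_i}(1+\cdots)$. Here $i$ is the smallest index in $\alpha$, and the dots stand for multiples of $e^{\langle\nu,x\rangle}$ with $\nu>0$. So deep inside $\Omega$ we can expand
$$\psi=\sum_{\nu\in\nu_0+\Lambda}P_\nu(z)e^{\langle z+\nu,x\rangle},$$
with $\nu_0$ in the lattice spanned by $\Lambda$ and with polynomials $P_\nu$ of degree at most $M$.

By Theorem 1(c), the $P_\nu$ satisfy (9). If $\nu$ is minimal with $P_\nu\ne0$, then $\langle\nu,\nu+2z\rangle$ vanishes identically, so $\nu=0$. Thus only $\nu\in\Lambda$ occur, and $\psi=P_0\Phi$.

Now compare the coefficients of $e^{\langle z-s\alpha,x\rangle}$ in (3), for a reduced $\alpha\in R_+$. This exponential does not occur in $\psi(z+s\alpha,x)$, because $2s\alpha>0$. So $P_0(z-s\alpha)=0$ for $z\in\alpha^\perp$. As $\deg P_0\le M$, the polynomial $P_0$ is a nonzero constant multiple of
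$$\prod_{\alpha\in R_+\text{ reduced}}\ \prod_{s\in A_\alpha}\big(\langle\alpha,z\rangle+s\alpha^2\big).$$
So is $C$, by the formula $\Gamma(w)/\Gamma(w-N)=(w-1)\cdots(w-N)$. Hence $\Psi$ is a constant multiple of $\psi$, and $D\Psi=\mu\Psi$.

**General parameters.** A shift by $2\epsilon_i$ changes each argument of $\Gamma$ in $C$ by an integer, so $C(z+2\epsilon_i)/C(z)$ is rational. Consider the coefficient of $e^{\langle z+\nu,x\rangle}$ in $C^{-1}(D-\mu)\Psi$. It involves finitely many $\gamma_\eta$. By (1) and (9), it is a polynomial in $u_1,\dots,u_{l+1},k^{\pm1},p,r$ divided by a product of affine functions of $u$. These affine functions are non-constant for every value of the parameters.

Whenever $k$ is a positive odd integer and $p,r\in\mathbb Z_{\ge0}$, we are in the integer case, so the numerator vanishes. These triples form a product of three infinite sets. Hence the numerator vanishes identically, and $D\Psi=\mu\Psi$. ∎

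## 7. Two complements

Neither is needed above. The first matches our definition of $\Psi$ with that of [MRV]. The second recovers the remaining theorem of that paper by standard arguments (compare [VSC] and [C]).

**The radial gauge.** Put
$$\delta=\prod_{\alpha\in R_+}(2\sinh\langle\alpha,x\rangle)^{m_\alpha},\qquad\rho=\sum_{\alpha\in R_+}m_\alpha\alpha,\qquad G=\nabla\log\delta,\qquad L=\Delta-2\langle G,\nabla\rangle.$$
In [MRV], $\Psi$ is defined as $C\delta^{-1}\varphi$, where $\varphi=e^{\langle z-\rho,x\rangle}(1+\cdots)$ is the series solution of $L\varphi=(z^2-\rho^2)\varphi$. The identity $-\delta H\delta^{-1}=L+\rho^2$ of [SV1] shows that $\delta^{-1}\varphi$ is a constant multiple of $\Phi$. So the two definitions agree up to a constant factor.

Here is a proof of that identity. It says that $V=G^2-\operatorname{div}G-U$ equals $\rho^2$. Place charges $k/d_i$ at the points $y_i$ for $i\in I$, a charge $m+n-k/2$ at $0$, and a charge $n-k/2$ at $\pi\sqrt{-1}/2$. Denote all these charges and points by $q_a$ and $y_a$, and put $G_a=\sum_{b\ne a}q_b\coth(y_a-y_b)$. Then $G_i=\langle\epsilon_i,G\rangle$ for $i\in I$, and $G_a=0$ at the two fixed points. So $2kG^2=\sum_aq_aG_a^2$.

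For three distinct points, the cyclic sum of $\coth(y_a-y_b)\coth(y_a-y_c)$ is $1$. Hence $V$ is a constant plus a linear combination of the functions $\sinh^{-2}\langle\alpha,x\rangle$, $\alpha\in R_+$. The double poles of $V$ cancel by the definition of $g_\alpha$, so $V$ is constant. Its limit deep inside $\Omega$ is $\rho^2$.

**Commuting operators** [MRV, Theorem 4.10]. In the integer case, let $f\in\mathcal R$ be a polynomial of degree $q$ with top term $f_0$. By Lemma 5, the top term of any family of elements of $\mathcal P$, meromorphic in $x$, is also the top term of a differential operator in $x$ applied to $\psi$. Starting from $f\psi$ and subtracting repeatedly, we get an operator $H_f=f_0(\partial_x)+\cdots$ with $H_f\psi=f\psi$.

Suppose $X\psi=X'\psi$, with $X$ acting in $z$ and $X'$ acting in $x$. Then $[D,X]\psi=[X',\mu]\psi$. Applying this $q$ times shows that $D_f=\frac1{q!}\operatorname{ad}_D^q(f)$ satisfies $D_f\psi=f_0(v)\psi$.

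No nonzero differential operator in $x$ kills $\psi$, as the top term in $z$ shows. No nonzero difference operator in $z$ with lattice shifts kills $\psi=P_0\Phi$, as the term with a minimal shift shows. Hence the $H_f$ commute with each other, $H_{-z^2}=H$, and the $D_f$ commute with each other and with $D$.

## References

[C] O. Chalykh, *Bispectrality for the quantum Ruijsenaars model and its integrable deformation*, J. Math. Phys. 41 (2000), 5139–5167.

[CFV] O. Chalykh, M. Feigin, A. Veselov, *Multidimensional Baker–Akhiezer functions and Huygens' principle*, Comm. Math. Phys. 206 (1999), 533–566.

[F] M. Feigin, *Bispectrality for deformed Calogero–Moser–Sutherland systems*, J. Nonlinear Math. Phys. 12, suppl. 2 (2005), 95–136.

[FV] M. Feigin, M. Vrabec, *Bispectrality of $AG_2$ Calogero–Moser–Sutherland system*, Math. Phys. Anal. Geom. 25 (2022); arXiv:2204.03677.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

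[KNS] Y. Komori, M. Noumi, J. Shiraishi, *Kernel functions for difference operators of Ruijsenaars type and their applications*, SIGMA 5 (2009), 054.

[MRV] I. McWhinnie, L. Rooke, M. Vrabec, *Baker–Akhiezer function for the deformed root system $BC(l,1)$ and bispectrality*, arXiv:2406.00815 (2024).

[SV1] A. Sergeev, A. Veselov, *Deformed quantum Calogero–Moser problems and Lie superalgebras*, Comm. Math. Phys. 245 (2004), 249–278.

[SV2] A. Sergeev, A. Veselov, *$BC_\infty$ Calogero–Moser operator and super Jacobi polynomials*, Adv. Math. 222 (2009), 1687–1726.

[VSC] A. Veselov, K. Styrkas, O. Chalykh, *Algebraic integrability for the Schrödinger equation and finite reflection groups*, Theoret. and Math. Phys. 94 (1993), 182–197.
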